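\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title{A short proof of the strong rate of the Euler scheme\\
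for L\'evy-driven SDEs with H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b$ be bounded and $\beta$-H\"older, and let $L$ be a L\'evy process of
index $\alpha\in(0,2]$. Butkovsky, Dareiotis and Gerencs\'er proved that, for
$\beta>(1-\frac\alpha2)\vee(2-2\alpha)$, the Euler--Maruyama scheme for
$dX_t=b(X_t)\,dt+dL_t$ converges in every $L_p$ with rate
$\frac12+(\frac\beta\alpha\wedge\frac12)-\eps$. We give a short self-contained
proof of this theorem. A telescoping series bounds the conditional mean of the
time derivative of the error. Expanding a square then gives second moments,
and a discrete stopping argument gives all moments. One of the three original
assumptions on $L$ turns out to be unnecessary.
\end{abstract}

\section{Introduction}

This note concerns the numerical solution of the equation
\begin{equation}\label{SDE}
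dX_t=b(X_t)\,dt+dL_t,\qquad X_0=x_0\in\R^d,\quad t\in[0,1],
\end{equation}
where $L$ is a L\'evy process in $\R^d$ and $b\in\C^\beta(\R^d,\R^d)$. For
nondegenerate $\alpha$-stable noise and many related processes, \eqref{SDE} is
strongly well posed when $\beta>1-\alpha/2$; see \cite{Pri,CZZ}. Its
Euler--Maruyama scheme with step $1/n$ is
\begin{equation}\label{EM}
dX^n_t=b(X^n_{\kappa_n(t)})\,dt+dL_t,\qquad X^n_0=x_0^n\in\R^d,\qquad
\kappa_n(t):=\lfloor nt\rfloor/n .
\end{equation}

Strong rates for $\alpha\ge1$ were obtained with the help of the Kolmogorov
equation in \cite{MT,MX,KS}. Li and Zhao \cite{LZ} carried this method to all
$\alpha\in(0,2)$ and $\beta\in(1-\alpha/2,1)$. For stable noise it gives the
$L_p$ rate $\frac\beta\alpha\wedge\frac1p$, up to a logarithm, and this tends
to zero as $p$ grows. The rate
$\frac12+(\frac\beta\alpha\wedge\frac12)-\eps$, valid for all $p$, is due to
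Butkovsky, Dareiotis and Gerencs\'er \cite[Theorem~2.2]{BDG}.

Their proof splits the error into three integrals. It develops a conditional,
shifted version of L\^e's stochastic sewing lemma \cite{Le20,Ger} and applies
it to two different germs. Each application requires a size bound, a coherence
bound and the identification of a limit of Riemann sums. A weighted
John--Nirenberg inequality in continuous time completes the argument. The
simplest account known to us is in Butkovsky's lectures
\cite[Section~5]{But}. It treats rotationally invariant stable noise with
$\alpha\in(1,2)$, and it also rests on shifted sewing and the John--Nirenberg
inequality.

We prove the whole theorem by a shorter route. There are three
simplifications.

First, we do not estimate moments of the separate error integrals. For a
Lipschitz process such as $e=X-X^n$, a bound of order $(t-s)^{1/2+\eps}$ on
the conditional \emph{mean} of $e_t-e_s$ already implies the same bound on its
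$L_2$ norm. This follows by expanding a square (Lemma~\ref{L:square}), and we
use it once, for $e$ itself.

Second, means are additive in time. It is therefore enough to bound
$\E[\dot e_r|\F_s]$ at a \emph{single time} $r$. One telescoping identity
(Lemma~\ref{L:freeze}) does this for both the stability error and the
quadrature error. No germs or Riemann sums appear.

Third, higher moments are needed only on the grid. There, a stopping argument
with finitely many times is enough (Lemma~\ref{L:stop}).

Several ingredients have a history. The a priori bound of
Lemma~\ref{L:apriori}, and the plan of proving a conditional $L_2$ estimate
before passing to $L_p$, come from \cite{BDG}. Freezing the drift for a short
time in order to use the last increment of the noise goes back to
\cite{FP,DF}. Freezing it by conditional expectations is the device of
\cite{Ger,BDG}, and Lemma~\ref{L:freeze} is a first-moment counterpart of the
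bounds in \cite[Section~4.2]{BDG}. Lemma~\ref{L:square} is an elementary
special case of the stochastic sewing lemma, and Lemma~\ref{L:stop} is a
discrete weighted John--Nirenberg inequality in the spirit of
\cite{Gei,Le22}. Our contribution is to show that these elementary forms
suffice. All of them are proved below, and no result from the cited papers is
used.

Section~\ref{S:main} states the results and Section~\ref{S:prel} lists the
auxiliary facts. The theorem is proved in Section~\ref{S:proof}. The Appendix
contains the short proofs of the corollary and of the auxiliary facts.

\section{Main results}\label{S:main}

We write $\C^0$ for the bounded Borel functions on $\R^d$ with the supremum
norm. For $a>0$, the space $\C^a$ consists of the functions whose weak
derivatives up to order $\lfloor a\rfloor$ are bounded and, if $a\notin\N$,
H\"older continuous with exponent $a-\lfloor a\rfloor$. Thus $\C^1$ is the
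space of bounded Lipschitz functions. The same symbols are used for
vector-valued functions.

Let $(\F_t)_{t\in[0,1]}$ be a complete filtration. We assume that $L$ is
adapted and that $L_t-L_s$ is independent of $\F_s$ for $s\le t$. Put
$\E^s:=\E[\,\cdot\,|\F_s]$ and $\cP_tf(x):=\E f(x+L_t)$. A solution of
\eqref{SDE} is an adapted c\`adl\`ag process that satisfies the equation in
integral form. We fix $\alpha\in(0,2]$ and keep the labels of \cite{BDG} for
the assumptions.

\medskip\noindent\textbf{Assumption H1.} There is a constant $M$ such that
$\|\nabla\cP_tf\|_{\C^0}\le Mt^{-1/\alpha}\|f\|_{\C^0}$ for all $f\in\C^0$ and
$t\in(0,1]$.

\medskip\noindent\textbf{Assumption H3.} For all $q\in(0,\alpha)$ and $\eps>0$
there is a constant $M=M(q,\eps)$ such that
$\E[|L_t|^q\wedge1]\le Mt^{q/\alpha-\eps}$ for all $t\in(0,1]$.

\medskip
Examples, including Brownian motion and the isotropic, cylindrical, tempered
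and relativistic stable processes, are given in \cite[Section~2.1]{BDG}.

\medskip\noindent\textbf{Convention on constants.} The letter $M$ stands for
all the constants in H1 and H3. Constants called $N$ may differ between
occurrences. They never depend on $n$, on time variables or on the initial
conditions, and they depend on $b$ only through an upper bound for
$\|b\|_{\C^\beta}$.

\begin{theorem}\label{T:main}
Assume H1 and H3. Let $b\in\C^\beta$, where
\begin{equation}\label{cond}
\beta>\Big(1-\frac\alpha2\Big)\vee(2-2\alpha)\qquad\text{or}\qquad\beta\ge1 .
\end{equation}
Let $X$ solve \eqref{SDE} and let $X^n$ solve \eqref{EM}. For all $p\ge1$ and
$\eps>0$ there is $N=N(d,\alpha,\beta,p,\eps,M,\|b\|_{\C^\beta})$ such that,
for all $n\in\N$,
\begin{equation}\label{rate}
\Big\|\sup_{t\in[0,1]}|X_t-X^n_t|\Big\|_{L_p(\Omega)}
\le Nn^{-\frac12-(\frac\beta\alpha\wedge\frac12)+\eps}+N|x_0-x_0^n| .
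\end{equation}
\end{theorem}

Well-posedness need not be known beforehand, since it follows from the
theorem.

\begin{corollary}\label{C:main}
Assume H1, H3 and \eqref{cond}, and let $b\in\C^\beta$. Then \eqref{SDE} has a
strong solution and pathwise uniqueness holds. If $x_0^n=x_0$ for all $n$,
then for every $\eps>0$, almost surely,
\[
\sup_{t\in[0,1]}|X_t-X^n_t|
=O\big(n^{-\frac12-(\frac\beta\alpha\wedge\frac12)+\eps}\big).
\]
\end{corollary}

\begin{remark}
Theorem~\ref{T:main} contains \cite[Theorem~2.2]{BDG}. That result also
assumes a bound on the generator of $L$, called H2 there, and it requires the
first alternative in \eqref{cond}. The second alternative adds the range
$1\le\beta\le2-2\alpha$ when $\alpha\le1/2$. Like \cite{BDG}, we do not reach
all $\beta>1-\alpha/2$ when $\alpha<2/3$.
\end{remark}

\section{Preliminaries}\label{S:prel}

Inequalities between random variables are meant almost surely. For a bounded
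random vector $\xi$ put
\[
\osc_s(\xi):=\E^s|\xi-\E^s\xi| .
\]
This is subadditive in $\xi$ and vanishes if $\xi$ is $\F_s$-measurable. If
$\zeta$ is $\F_s$-measurable and $v\ge s$, Jensen's inequality gives
\begin{equation}\label{osc}
\osc_s(\xi)\le2\E^s|\xi-\zeta|,\qquad \E^s|\E^v\xi-\E^s\xi|\le\osc_s(\xi).
\end{equation}
The three statements of this section are proved in Appendix~\ref{A:aux}.

\subsection{From conditional means to second moments}

Let $0\le S<T\le1$ and let $\Theta\ge0$ be bounded and $\F_S$-measurable. We
use the weighted $L_2$ seminorm
\begin{equation}\label{norm}
\vn{\xi}:=\big(\E[\Theta|\xi|^2]\big)^{1/2}.
\end{equation}
For $s\ge S$ we have $\vn{\E^s\xi}\le\vn{\xi}$.

\begin{lemma}\label{L:square}
Let $(Z_t)_{t\in[S,T]}$ be a bounded adapted process in $\R^d$ that is
Lipschitz in time with a deterministic constant. Let $\gamma\in(1/2,1]$, and
suppose that $\vn{\E^s(Z_t-Z_s)}\le K(t-s)^\gamma$ for all $S\le s<t\le T$.
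Then, for the same $s,t$,
\[
\vn{Z_t-Z_s}\le\frac{K}{2^{2\gamma-1}-1}\,(t-s)^\gamma .
\]
\end{lemma}

\subsection{A discrete stopping lemma}

\begin{lemma}\label{L:stop}
Let $p\ge1$, $\delta>0$ and $c_p:=4^{-p-2}$. Let $Z_0,\dots,Z_m$ be bounded
random vectors adapted to a filtration $(\G_k)$. Suppose that for all $k<m$
\[
|Z_{k+1}-Z_k|\le\delta,\qquad
\E\big[|Z_m-Z_k|\,\big|\,\G_k\big]\le c_p(\delta+|Z_k|).
\]
Then $\big\|\delta+\max_k|Z_k|\big\|_{L_p(\Omega)}
\le10\big\|\delta+|Z_0|\big\|_{L_p(\Omega)}$.
\end{lemma}

\subsection{Semigroup bounds}

\begin{proposition}\label{P:semi}
Assume H1 and H3. Let $q,\eps>0$, $\beta\in(0,1)$, $a\in[0,3]$ and
$\theta\in(0,1]$. There is a constant $N$, depending on these parameters and on
$d,\alpha,M$, such that for $t\in(0,1]$
\begin{align}
\E\big[(|L_t|\wedge1)^q\big]&\le Nt^{(\frac q\alpha\wedge1)-\eps},\label{mom}\\
\|\cP_tf\|_{\C^a}&\le Nt^{-(a-\beta)_+/\alpha}\|f\|_{\C^\beta},\label{space}\\
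\|\cP_tf-f\|_{\C^0}&\le Nt^{\theta-\eps}\|f\|_{\C^{\alpha\theta}}.\label{time}
\end{align}
\end{proposition}

\section{Proof of the main result}\label{S:proof}

It is enough to consider two cases:
\[
\text{(A)}\quad \Big(1-\frac\alpha2\Big)\vee(2-2\alpha)<\beta<1;
\qquad\qquad
\text{(B)}\quad \beta=1,\ \ \alpha\le\frac12 .
\]
Indeed, suppose that $\beta\ge1$. If $\alpha\le1/2$, we replace $\beta$ by $1$.
If $\alpha>1/2$, we replace it by a number slightly below $1$. The resulting
loss in the rate is arbitrarily small.

Fix $n\in\N$ and a small $\eps\in(0,\frac\beta\alpha\wedge\frac12)$, and set
\[
h:=\frac1n,\qquad
\mu:=\Big(\frac\beta\alpha\wedge1\Big)-\eps,\qquad
\rho:=\frac12+\Big(\frac\beta\alpha\wedge\frac12\Big)-\eps,\qquad
\delta:=(1+2\|b\|_{\C^0})\,h^{\rho-\eps}.
\]
Note that $\rho\le\frac12+\mu$. In case (A) we take $\eps$ so small that
\begin{equation}\label{exps}
\frac{1-\beta}\alpha\le\frac12-\eps,\qquad
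\frac{2-\beta}\alpha\le1+\mu-\eps .
\end{equation}
The first inequality can be arranged because $\beta>1-\alpha/2$, and the second
because also $\beta>2-2\alpha$. We will bound the left side of \eqref{rate} by
$N(\delta+|x_0-x_0^n|)$. This is \eqref{rate} with $2\eps$ in place of $\eps$.

Write $\bar r:=\kappa_n(r)$ and
\[
\varphi:=X-L,\qquad\varphi^n:=X^n-L,\qquad e:=X-X^n=\varphi-\varphi^n .
\]
These processes are bounded and Lipschitz in time, with derivatives
$\dot\varphi_r=b(L_r+\varphi_r)$ and
$\dot\varphi^n_r=b(L_{\bar r}+\varphi^n_{\bar r})$. In particular
$|e_t-e_s|\le\delta$ whenever $|t-s|\le h$. We split the derivative of the
error as $\dot e_r=\cE^1_r+\cE^2_r$, where
\begin{equation}\label{split}
\cE^1_r:=b(L_r+\varphi_r)-b(L_r+\varphi^n_{\bar r}),\qquad
\cE^2_r:=b(L_r+\varphi^n_{\bar r})-b(L_{\bar r}+\varphi^n_{\bar r}).
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{L:apriori}
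In case (A), for $\psi\in\{\varphi,\varphi^n\}$ and $0\le s\le t\le1$,
\[
\osc_s(\dot\psi_t)\le N(t-s)^\mu,\qquad \osc_s(\psi_t)\le N(t-s)^{1+\mu}.
\]
\end{lemma}

\begin{proof}
Fix $\ell\in(0,1]$. Let $D<\infty$ be the supremum of
$\|\osc_s(\psi_t)\|_{L_\infty(\Omega)}$ over $0\le t-s\le\ell$. For such $s,t$
we have $\dot\psi_t=b(L_{t'}+\psi_{t'})$, where $t'=t$ or $t'=\bar t$. If
$t'\le s$, then $\osc_s(\dot\psi_t)=0$. Otherwise we apply \eqref{osc} with
$\zeta=b(L_s+\E^s\psi_{t'})$, and then \eqref{mom} and Jensen's inequality:
\begin{equation}\label{oscdot}
\osc_s(\dot\psi_t)
\le N\E^s\big[(|L_{t'}-L_s|\wedge1)^\beta+|\psi_{t'}-\E^s\psi_{t'}|^\beta\big]
\le N(\ell^\mu+D^\beta).
\end{equation}
Integration in time gives $D\le N\ell^{1+\mu}+N\ell D^\beta$. Hence
$D\le N\ell^{1+\mu}+N\ell^{1/(1-\beta)}$. Since $\alpha>1-\beta$, we have
$\mu\le\beta/(1-\beta)$. Equivalently, $1+\mu\le1/(1-\beta)$, or
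$\beta(1+\mu)\ge\mu$. Therefore $D\le N\ell^{1+\mu}$ and $D^\beta\le N\ell^\mu$.
Both claims follow on taking $\ell=t-s$.
\end{proof}

\subsection{General bounds}

\begin{lemma}\label{L:freeze}
Consider case (A). Let $0\le s<t\le1$, and put $\ell_j:=2^{-j}(t-s)$ and
$t_j:=t-\ell_j$. Let $\xi,\eta$ be bounded random vectors in $\R^d$ such that
$\osc_v(\xi)\vee\osc_v(\eta)\le K(t-v)^{1+\mu}$ for all $v\in[s,t)$. Then, for
$f\in\C^\beta$ and $w:=\xi-\eta$,
\begin{align}
|\E^sf(L_t+\xi)|&\le\|\cP_{t-s}f\|_{\C^0}
+N\sum_{j\ge1}\ell_j^{1+\mu}\|\nabla\cP_{\ell_j}f\|_{\C^0},\label{one}\\
\big|\E^s[b(L_t+\xi)-b(L_t+\eta)]\big|&\le N(t-s)^{\eps-\frac12}\,\E^s|w|
+N\sum_{j\ge0}\ell_j^{\eps-\frac12}\,\E^s\osc_{t_j}(w).\label{two}
\end{align}
Here $N$ may also depend on $K$.
\end{lemma}

\begin{proof}
Put $\xi_j:=\E^{t_j}\xi$, $w_j:=\E^{t_j}w$ and $f_j:=\cP_{\ell_j}f$. Since
$\E^s|\xi-\xi_j|\le K\ell_j^{1+\mu}$ and $f$ is H\"older continuous,
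$\E^sf(L_t+\xi_j)$ converges to $\E^sf(L_t+\xi)$. We telescope this sequence
and condition the $j$th difference on $\F_{t_j}$. Both $\xi_j$ and $\xi_{j-1}$
are $\F_{t_j}$-measurable, while $L_t-L_{t_j}$ is independent of $\F_{t_j}$. So
\begin{equation}\label{tele}
\E^sf(L_t+\xi)=f_0(L_s+\xi_0)
+\sum_{j\ge1}\E^s\big[f_j(L_{t_j}+\xi_j)-f_j(L_{t_j}+\xi_{j-1})\big].
\end{equation}
By \eqref{osc},
\begin{equation}\label{incr}
\E^{t_{j-1}}|\xi_j-\xi_{j-1}|\le K(2\ell_j)^{1+\mu},\qquad
\E^{t_{j-1}}|w_j-w_{j-1}|\le\osc_{t_{j-1}}(w).
\end{equation}
The first of these bounds and \eqref{tele} give \eqref{one}.

Now take $f=b$. By \eqref{space} and \eqref{exps},
\[
\|\nabla f_j\|_{\C^0}\le N\ell_j^{\eps-\frac12},\qquad
\|\nabla^2f_j\|_{\C^0}\le N\ell_j^{\eps-1-\mu}.
\]
Subtract from \eqref{tele} the same identity for $\eta$. The leading terms
differ by at most $N(t-s)^{\eps-1/2}\E^s|w|$. With $x:=L_{t_j}+\xi_j$ and
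$x':=L_{t_j}+\xi_{j-1}$, the $j$th terms differ by the $\E^s$-mean of
\[
R_j:=\big[f_j(x)-f_j(x-w_j)\big]-\big[f_j(x')-f_j(x'-w_{j-1})\big].
\]
Replacing first $w_j$ by $w_{j-1}$ and then $x$ by $x'$, we see that
\[
|R_j|\le\|\nabla f_j\|_{\C^0}|w_j-w_{j-1}|
+\|\nabla^2f_j\|_{\C^0}|w_{j-1}|\,|\xi_j-\xi_{j-1}| .
\]
As $w_{j-1}$ is $\F_{t_{j-1}}$-measurable, \eqref{incr} yields
\[
\E^s|R_j|\le N\ell_j^{\eps-\frac12}\,\E^s\osc_{t_{j-1}}(w)+N\ell_j^\eps\,\E^s|w| .
\]
Summing over $j$ proves \eqref{two}, because
$\sum_j\ell_j^\eps\le N\le N(t-s)^{\eps-1/2}$.
\end{proof}

\subsection{Bounds on $\cE^1$ and $\cE^2$}

Fix a grid point $S\in\{0,h,\dots,1-h\}$, a time $T\in(S,1]$ and an event
$G\in\F_S$ with $\P(G)>0$. We use the seminorm \eqref{norm} with the weight
\[
\Theta:=\frac{\mathbf 1_G}{\P(G)\,(\delta+|e_S|)^2}.
\]
Then $\vn{\delta}\le1$ and $\vn{e_S}\le1$. Moreover
$\vn{\xi}\le\delta^{-1}\|\xi\|_{L_2(\Omega)}$ if $\xi$ is independent of
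$\F_S$. Since $e$ is Lipschitz, the number
\[
\Lambda:=\sup_{S\le s<t\le T}\frac{\vn{e_t-e_s}}{(t-s)^{1/2+\eps}}
\]
is finite. The constants below do not depend on $S$, $T$ or $G$.

\begin{corollary}\label{C:mean}
In both cases (A) and (B), for $S\le s<r\le T$,
\[
\vn{\E^s\cE^1_r}\le N\big(1+(T-S)^{\frac12}\Lambda\big)(r-s)^{\eps-\frac12},
\qquad
\vn{\E^s\cE^2_r}\le N(r-s)^{\eps-\frac12}.
\]
\end{corollary}

\begin{proof}
Put $u:=r-\bar r\in[0,h)$. By Lemma~\ref{L:apriori}, in case (A) both
$\varphi_r$ and $\varphi^n_{\bar r}$ satisfy the hypothesis of
Lemma~\ref{L:freeze} with $t=r$. If $\bar r>s$, then $\varphi^n_{\bar r}$ also
satisfies it with $t=\bar r$.

\smallskip\noindent\textbf{The term $\cE^1$.}
Let $w:=\varphi_r-\varphi^n_{\bar r}=e_r+u\dot\varphi^n_r$. Then
\[
\vn{w}\le\vn{e_S}+\vn{e_r-e_S}+\vn{\delta}\le2+(T-S)^{\frac12}\Lambda .
\]
In case (B) this is enough, because $|\cE^1_r|\le N|w|$.

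In case (A), let $v\in[s,r)$. By \eqref{osc},
$\vn{\osc_v(e_r)}\le2\vn{e_r-e_v}\le2\Lambda(r-v)^{1/2}$. If $\bar r\le v$, then
$\osc_v(u\dot\varphi^n_r)=0$. If $\bar r>v$, then
$u\le h\wedge(r-v)\le h^\rho(r-v)^{1-\rho}$, and Lemma~\ref{L:apriori} gives
\[
\osc_v(u\dot\varphi^n_r)\le Nh^\rho(r-v)^{1-\rho+\mu}\le N\delta(r-v)^{\frac12}.
\]
Thus $\vn{\osc_v(w)}\le N(1+\Lambda)(r-v)^{1/2}$. Inserting this in
\eqref{two} and summing the geometric series, we obtain
\[
\vn{\E^s\cE^1_r}\le N(r-s)^{\eps-\frac12}\vn{w}+N(1+\Lambda)(r-s)^\eps .
\]
The first claim follows, since
$(r-s)^\eps\le(T-S)^{1/2}(r-s)^{\eps-1/2}$.

\smallskip\noindent\textbf{The term $\cE^2$.}
Suppose first that $r-s\le2h$. We have
$|\cE^2_r|\le N(|L_r-L_{\bar r}|\wedge1)^\beta$, and the right side is
independent of $\F_S$ because $\bar r\ge S$. By \eqref{mom} with $q=2\beta$,
\[
\vn{\cE^2_r}\le N\delta^{-1}h^{\rho-\frac12}\le Nh^{\eps-\frac12}
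\le N(r-s)^{\eps-\frac12}.
\]

Suppose now that $r-s>2h$, so that $\bar r-s\ge(r-s)/2$. Conditioning on
$\F_{\bar r}$ gives
\[
\E^s\cE^2_r=\E^sf(L_{\bar r}+\varphi^n_{\bar r}),\qquad f:=\cP_ub-b .
\]
We use \eqref{time} with $\theta=\rho$. In case (B) we have $\alpha\rho\le1$,
so $\|f\|_{\C^0}\le N\delta$ and the claim follows. In case (A) we apply
\eqref{time} to $\cP_\ell b$ and to $\nabla\cP_\ell b$, where $\ell\in(0,1]$.
Together with \eqref{space}, this gives
\begin{align*}
\|\cP_\ell f\|_{\C^0}&\le N\delta\|\cP_\ell b\|_{\C^{\alpha\rho}}
\le N\delta\,\ell^{-(\rho-\frac\beta\alpha)_+}\le N\delta\,\ell^{\eps-\frac12},\\
\|\nabla\cP_\ell f\|_{\C^0}&\le N\delta\|\cP_\ell b\|_{\C^{1+\alpha\rho}}
\le N\delta\,\ell^{-\rho-\frac{1-\beta}\alpha}\le N\delta\,\ell^{\eps-1-\mu}.
\end{align*}
The last step uses $\rho\le\frac12+\mu$ and \eqref{exps}. Now \eqref{one} with
$t=\bar r$ yields
\[
|\E^s\cE^2_r|\le N\delta(\bar r-s)^{\eps-\frac12}+N\delta(\bar r-s)^\eps
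\le N\delta(r-s)^{\eps-\frac12}.
\]
This proves the second claim.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\textbf{Step 1.} Integrating Corollary~\ref{C:mean} over $r\in(s,t)$, we get
\[
\vn{\E^s(e_t-e_s)}\le N\big(1+(T-S)^{\frac12}\Lambda\big)(t-s)^{\frac12+\eps},
\qquad S\le s<t\le T .
\]
By Lemma~\ref{L:square}, there is $N_0\ge1$, independent of $n,S,T,G$, such
that
\[
\Lambda\le N_0\big(1+(T-S)^{\frac12}\Lambda\big).
\]
Let $\Delta:=(c_p/(2N_0))^2$, with $c_p$ from Lemma~\ref{L:stop}, and suppose
that $T-S\le\Delta$. Then $N_0(T-S)^{1/2}\le1/2$, so $\Lambda\le2N_0$. Hence
$\vn{e_T-e_S}\le2N_0\Delta^{1/2}=c_p$. This holds for every choice of $G$, so
$\E^S|e_T-e_S|^2\le c_p^2(\delta+|e_S|)^2$. In particular,
\begin{equation}\label{key}
\E^S|e_T-e_S|\le c_p(\delta+|e_S|)
\qquad\text{for all grid points $S<T$ with $T-S\le\Delta$.}
\end{equation}

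\noindent\textbf{Step 2.} If $h>\Delta$, then
$\sup_t|e_t|\le|e_0|+2\|b\|_{\C^0}\le|e_0|+\delta/\Delta$, and we are done.
Otherwise, divide $[0,1]$ into at most $\lceil2/\Delta\rceil$ intervals of
length at most $\Delta$ with endpoints on the grid. By \eqref{key},
Lemma~\ref{L:stop} applies to the values of $e$ at the grid points of each
interval. Applying it to the intervals in turn gives
\[
\Big\|\delta+\max_{0\le k\le n}|e_{kh}|\Big\|_{L_p(\Omega)}
\le N(\delta+|x_0-x_0^n|).
\]
Since $|e_t|\le\delta+|e_{\bar t}|$ for every $t$, the theorem follows.
\end{proof}

\appendix

\section{Proof of well-posedness and almost sure convergence}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Take $x_0^n=x_0$. Any two solutions are limits of the same sequence $X^n$, so
they coincide.

For existence, let $b_m$ be mollifications of $b$. Then $b_m\to b$ uniformly
and $\|b_m\|_{\C^\beta}\le\|b\|_{\C^\beta}$. Let $Y^m$ be the strong solution
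of \eqref{SDE} with the Lipschitz drift $b_m$, and let $Y^{m,n}$ be its Euler
scheme. For fixed $n$, induction over the $n$ steps shows that $Y^{m,n}\to X^n$
uniformly in $(t,\omega)$ as $m\to\infty$. Theorem~\ref{T:main}, applied to
$b_m$, therefore gives
\[
\limsup_{m\to\infty}\big\|\sup_t|Y^m_t-X^n_t|\big\|_{L_2(\Omega)}\le Nn^{-1/2},
\qquad n\in\N .
\]
So $(Y^m)$ is a Cauchy sequence for this norm. Its limit is adapted to the
completed filtration of $L$ and solves \eqref{SDE}.

Finally, use \eqref{rate} with $\eps/2$ in place of $\eps$ and with
$p>2/\eps$. The $p$th moments of
$n^{\frac12+(\frac\beta\alpha\wedge\frac12)-\eps}\sup_t|X_t-X^n_t|$ are then
summable in $n$. Hence these variables tend to zero almost surely.
\end{proof}

\section{Proofs of the auxiliary statements}\label{A:aux}

\begin{proof}[Proof of Lemma~\ref{L:square}]
Let $\Lambda<\infty$ be the supremum of $\vn{Z_t-Z_s}/(t-s)^\gamma$ over
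$S\le s<t\le T$. With $v:=(s+t)/2$,
\begin{align*}
\vn{Z_t-Z_s}^2&=\vn{Z_v-Z_s}^2+\vn{Z_t-Z_v}^2
+2\E\big[\Theta\,(Z_v-Z_s)\cdot\E^v(Z_t-Z_v)\big]\\
&\le2^{1-2\gamma}(\Lambda^2+\Lambda K)(t-s)^{2\gamma}.
\end{align*}
Hence $2^{2\gamma-1}\Lambda^2\le\Lambda^2+\Lambda K$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:stop}]
For $i\ge0$ put $\lambda_i:=4^i(\delta+|Z_0|)$ and
$B_i:=\{\max_k|Z_k|\ge\lambda_i\}$. Let $\tau_i$ be the first $k$ with
$|Z_k|\ge\lambda_i$, and let $\tau_i:=m$ if there is none. Then
$B_i\in\G_{\tau_i}$ and $|Z_{\tau_i}|\le\lambda_i+\delta\le2\lambda_i$. The
hypothesis, used on each event $\{\tau_i=k\}$, gives
$\E[|Z_m-Z_{\tau_i}|\,|\,\G_{\tau_i}]\le3c_p\lambda_i$. Combining this bound
for $i$ and $i+1$, we get
\[
\E\big[|Z_{\tau_{i+1}}-Z_{\tau_i}|\,\big|\,\G_{\tau_i}\big]\le15c_p\lambda_i .
\]
On $B_{i+1}\subset B_i$ we have $|Z_{\tau_{i+1}}-Z_{\tau_i}|\ge2\lambda_i$. By
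Markov's inequality, $\P(B_{i+1}|\G_{\tau_i})\le8c_p\mathbf 1_{B_i}$. Therefore
$\P(B_i|\G_0)\le(8c_p)^i=2^{-i}4^{-ip}$, and
\[
\E\big[\max_k|Z_k|^p\,\big|\,\G_0\big]
\le\lambda_0^p+\sum_{i\ge0}\lambda_{i+1}^p\P(B_i|\G_0)
\le(1+2\cdot4^p)\lambda_0^p\le(9\lambda_0)^p .
\]
Take expectations and use $\delta\le\lambda_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:semi}]
For $q<\alpha$, \eqref{mom} is H3. For $q\ge\alpha$, use H3 with an exponent
slightly below $\alpha$.

We turn to \eqref{space}. The operator $\cP_t$ commutes with derivatives and is
a contraction on $\C^a$, so we may assume $a>\beta$. Put
$\sigma:=t^{1/\alpha}$. Writing $\cP_t=(\cP_{t/3})^3$ and applying H1 to each
factor, we get $\|\cP_tg\|_{\C^a}\le N\sigma^{-a}\|g\|_{\C^0}$ for
$a=0,1,2,3$. By interpolation this holds for all $a\in[0,3]$. The mollification
$f^\sigma$ of $f$ at scale $\sigma$ satisfies
\[
\|f-f^\sigma\|_{\C^0}\le N\sigma^\beta\|f\|_{\C^\beta},\qquad
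\|f^\sigma\|_{\C^a}\le N\sigma^{\beta-a}\|f\|_{\C^\beta}.
\]
Now \eqref{space} follows from
$\|\cP_tf\|_{\C^a}\le\|\cP_t(f-f^\sigma)\|_{\C^a}+\|f^\sigma\|_{\C^a}$.

For \eqref{time} we use Marchaud's doubling argument \cite{Mar}, which takes
the place of assumption H2 of \cite{BDG}. Let $a:=\alpha\theta\in(0,2]$ and
$\|f\|_{\C^a}=1$. For $|y|\le|z|$,
\begin{align*}
|f(x+y+z)-f(x+y)-f(x+z)+f(x)|&\le N(|y|\wedge1)^{a\wedge1}(|z|\wedge1)^{(a-1)_+}\\
&\le N(|y|\wedge1)^{a/2}(|z|\wedge1)^{a/2}.
\end{align*}
By symmetry the last bound holds for all $y,z$. Substituting independent copies
of $L_t$ for $y$ and $z$ and using \eqref{mom}, we obtain
$\|(\cP_t-I)^2f\|_{\C^0}\le Nt^{\theta-\eps}$. Since
\[
2(\cP_t-I)=(\cP_{2t}-I)-(\cP_t-I)^2,
\]
the function $g(t):=\|\cP_tf-f\|_{\C^0}\le2$ satisfies
$g(t)\le\frac12g(2t)+Nt^{\theta-\eps}$ for $t\le1/2$. Iterate this $m$ times,
where $2^mt\in(\frac12,1]$:
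\[
g(t)\le2^{1-m}+Nt^{\theta-\eps}\sum_{j\ge0}2^{-j(1-\theta+\eps)}
\le4t+Nt^{\theta-\eps}.
\]
This proves \eqref{time}.
\end{proof}

\end{document}
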